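# Data-Efficient Quickest Change Detection in Many Streams: The Optimal Delay under a Sampling Budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we study quickest change detection with on-off observation control when $N$ streams share a budget of $m$ observations per time slot. The change affects an unknown set of at least $s$ streams, and the mean time to false alarm must be at least $\gamma\ge N$. We find the minimax delay in Pollak's sense, with its leading constant, whenever $s\to\infty$ and the delay is large compared with $\log N$. The parameters may otherwise vary arbitrarily. The answer is one formula, built from the cost–power curve of one-sided sequential tests, and it is attained by an algorithm that does not know $s$. The familiar delay, linear in $\log\gamma$, is only one of three regimes. In a wide intermediate regime the optimal delay is $\sqrt{2N\log\gamma/(\ell Ims)}$, where $I$ is the Kullback–Leibler divergence and $\ell$ is an explicit constant. A simpler algorithm is optimal in Lorden's sense outside one critical window. Under power-law scaling we also find the optimal delay when it is logarithmic or bounded.

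## I. Introduction

In the classical quickest change detection problem, the density of a sequence of independent observations switches from $f_0$ to $f_1$ at an unknown time. If the mean time to false alarm is at least $\gamma$, the least worst-case delay is asymptotic to $(\log\gamma)/I$, where $I=D(f_1\|f_0)$ [3]–[5]. Banerjee and Veeravalli [1] added on-off observation control to the Bayesian version of this problem. They showed that a fixed limit on the average number of observations used before the change leaves the first-order delay unchanged. They also asked for minimax versions, and for lower bounds that take the observation constraint into account. In their minimax theory [2], skipping observations is again free to first order, and the classical lower bound is attained.

In this paper the on-off decisions of many streams are coupled by a hard budget, which applies both before and after the change. This is the situation of a fusion center that can poll only a few of its sensors at a time, or of a laboratory that can process specimens from only a few sites each day. The detector must then find the affected streams before it can collect evidence from them.

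This model has been studied extensively; see the survey [6]. Practical sampling rules were proposed in [7], [8]. Optimality results are available for one or two affected streams [9]–[11]. They are also available for a fixed number of streams as $\gamma\to\infty$ [12], [13], where the time spent searching is negligible. The recent delay bound in [14] is for one sample per slot and one affected stream. For $N\to\infty$, Chan [15] found the optimal delay for Gaussian streams that are all observed. We know of no matching bounds for a large network with a sampling budget and many affected streams.

Our goal is to determine the optimal delay in that setting. Put
$$K=\frac{\log\gamma}{I},\qquad q=\min\{m,s\},\qquad r=\frac{ms}{N}.$$
Thus $K$ is the number of affected samples needed for an alarm, and $r$ is the rate at which blind sampling collects them. We show that the optimal delay is asymptotic to the quantity $d$ defined in (5), and that
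$$
d\sim\begin{cases}1/(\ell r), & rK\to0,\\ \sqrt{2K/(\ell r)}, & rK\to\infty,\ rK/q^2\to0,\\ K/q, & rK/q^2\to\infty.\end{cases}\tag{1}
$$
The square root arises because affected streams are found at rate $\ell r$ and each is watched from then on, so that evidence grows quadratically in time. The formula for $d$ also covers the transitions between the three regimes. The main difficulty is a converse that holds for every adaptive sampling rule.

Several ingredients are borrowed. The constant $\ell$ is Lorden's $L$-number, and the optimal one-sided tests of Lemma 1 are classical [16]. Repeated sequential tests were used for dynamic sampling in [17] and for search in [18], and also in [2], [9]. Ranking by a running minimum is the prevailing-charge idea for Gittins indices [19]. Lemma 5 is Lai's change-of-measure argument [5]. Theorem 6 adapts the sparse-mixture methods of [15], [20].

The paper is organized as follows. Section II gives the problem and two algorithms. Section III analyzes them and proves the lower bound. Section IV evaluates $d$. Section V establishes optimality, treats short delays, and makes a comparison with fractional sampling. The longer proofs are in the appendices.

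## II. Problem Formulation and the Scan-and-Sweep Algorithm

Each of $N$ streams produces one observation per slot, and all observations are independent. Under $\mathrm P_{\nu,S}$, the streams in the set $S$ have density $f_1$ from slot $\nu$ on, and all other observations have density $f_0$. Under $\mathrm P_\infty$ there is no change. The densities are fixed, known and mutually absolutely continuous, with $0<I<\infty$.

A policy samples at most $m\le N$ distinct streams in each slot and raises an alarm at a stopping time $\tau$. It may use the past and independent randomization. Let $\Delta(\gamma)$ be the class of policies with $\mathrm E_\infty\tau\ge\gamma$. With $\mathcal F_{\nu-1}$ denoting the information available before slot $\nu$, the delays of Pollak and Lorden are
$$\mathrm{CADD}=\max_{|S|\ge s}\ \sup_\nu\ \mathrm E_{\nu,S}[\tau-\nu+1\mid\tau\ge\nu],$$
$$\mathrm{WADD}=\max_{|S|\ge s}\ \sup_\nu\ \operatorname{ess\,sup}\ \mathrm E_{\nu,S}[(\tau-\nu+1)^+\mid\mathcal F_{\nu-1}].$$
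Clearly $\mathrm{CADD}\le\mathrm{WADD}$. We wish to minimize these over $\Delta(\gamma)$.

For a single stream, let $Z=\log(f_1/f_0)$ be the log-likelihood ratio of a sample. Let $L_n$ be the sum of its first $n$ values, and let $M_n=\min_{0\le k\le n}L_k$. Write $\mathrm P_0,\mathrm P_1$ for i.i.d. sampling from $f_0,f_1$, and put $\rho=\int\sqrt{f_0f_1}<1$. The Chernoff and Ville inequalities give
$$\mathrm P_0(L_n\ge-x),\ \mathrm P_1(L_n\le x)\le e^{x/2}\rho^n,\qquad \mathrm P_0(\sup_nL_n\ge x),\ \mathrm P_1(\inf_nL_n\le-x)\le e^{-x}.\tag{2}$$

Let $\sigma_x=\inf\{n:L_n<-x\}$ for $x\ge0$, and set
$$\mu=\mathrm E_0\sigma_0,\qquad p=\mathrm P_1(\sigma_0=\infty)>0,\qquad \ell=p/\mu.$$
A test *discovers* an affected stream if it never stops sampling it. The best discovery probability at a given cost is
$$F(v)=\sup\{\mathrm P_1(\sigma=\infty):\ \mathrm E_0\sigma\le v\},\tag{3}$$
where $\sigma\ge0$ ranges over randomized stopping times. Lemma 1 shows that $F$ is a distribution function.

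Now consider an idealized search, in which the $k$th discovery occurs after $y_k$ search samples and then occupies one of the $m$ sensors. For $0=y_0\le y_1\le\dots\le y_q$ put
$$t_k=\sum_{j=1}^k\frac{y_j-y_{j-1}}{m-j+1},\qquad T(K;y)=\min_{1\le k\le q}\frac{K+t_1+\dots+t_k}{k}.\tag{4}$$
Here $t_k$ is the time of the $k$th discovery. The discovered streams supply $A_y(t)=\sum_k(t-t_k)^+$ samples by time $t$, and $T$ is the time at which $A_y$ reaches $K$. Let $\xi_{(1)}\le\dots\le\xi_{(s)}$ be the order statistics of $s$ independent variables with law $F$, and define
$$d=\mathrm E\,T\big(K;\,N\xi_{(1)},\dots,N\xi_{(q)}\big).\tag{5}$$
We abbreviate this random time to $T(K;N\xi)$. Let $\bar d$ be the same quantity with $F(v)$ replaced by $1-e^{-\ell v}$.

The algorithms use $Q=N+\log\gamma$, $B=10\log Q$, $R=\lceil Q^3\rceil$, and the least integer $b$ with $\rho^b\le(1-\rho)e^{-3B}$. Note that $b=O(\log Q)$.

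**Algorithm 1 (Scan).**

1. A stream is sampled exactly when it is running a test. A test starts with $Y=0$, updates $Y\leftarrow\min\{Y+Z,2B\}$ after each sample, and ends when $Y<0$.
2. At the start of a slot, while fewer than $m$ streams are running tests, give a *ticket* to a stream drawn uniformly from all $N$. A stream that holds a ticket and is not running a test spends one at once to start a test. A ticket that has waited through $b$ slots is discarded.
3. A sample is *counted* if $Y\ge B$ just before it is taken. Let $G_t$ be the sum of $Z$ over the counted samples of slot $t$. Set $W_0=0$ and $W_t=W_{t-1}^++G_t$, and stop when $W_t\ge\log\gamma$.

The scan forgets which streams it has rejected. The second algorithm keeps this information once there is reason to suspect a change.

**Algorithm 2 (Scan and sweep).**

1. Sample as in Algorithm 1, counting nothing, until some $Y$ reaches $2B$. Call one such stream the *trigger*.
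2. For the next $R$ slots, called the *sweep*, sample the trigger in every slot. For each other stream, start $L$ and $M$ afresh and draw a uniform label $U\in[0,1]$. In each slot sample the $m-1$ of these streams with the largest $M$, breaking ties in favor of smaller labels.
3. During the sweep, count all samples of the trigger, and any other sample whose stream has $L\ge B$ just before it. Run $W$ from zero and stop as in Algorithm 1. If the sweep ends without an alarm, erase everything and return to step 1.

Neither algorithm uses $s$.

## III. Asymptotic Analysis

Throughout, $c$ and $C$ denote positive constants that depend only on $f_0$, $f_1$ and any indicated subscripts.

### A. The idealized search

Put $g(x)=\mathrm E_0\sigma_x=\sum_{n\ge0}\mathrm P_0(-M_n\le x)$, with $g(0-)=0$. The *index* of a stream with label $U$, after $n$ samples, is
$$\iota_n=g(x-)+U\,[g(x)-g(x-)]\quad\text{at }x=-M_n.$$
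It is nondecreasing in $n$. Let $\sigma(v)=\inf\{n:\iota_n>v\}$.

**Lemma 1.** *We have $\mathrm E_0\sigma(v)=v$ and $\mathrm P_1(\sigma(v)=\infty)=F(v)$. In particular, $\sup_n\iota_n$ has law $F$ under $\mathrm P_1$. The function $F$ is concave and strictly increasing, $F(v)=\ell v$ on $[0,\mu]$, and $1-e^{-\ell v}\le F(v)<1$. Almost surely, indices of different streams never tie, and the sweep samples the streams of smallest index.*

Thus one nested family of tests is optimal at all costs simultaneously.

**Lemma 2.** *(a) $T(K;y)$ is concave, nondecreasing and positively homogeneous in $(K,y)$. Adding $x\ge0$ to $K$ increases it by at most $x$. Adding $x$ to each of $y_1,\dots,y_q$ increases it by $x/m$.*

*(b) Let $n_y(x)=\#\{1\le k\le q:y_k\le x\}$, and let $A$ be Lipschitz with $A(0)=0$. If $A'\ge n_y(mt-A)$ a.e., then $A\ge A_y$. If $\lambda\ge1$ and $A'\le\lambda\,n_y(mt-A)$ a.e., then $A\le\lambda A_y$.*

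**Lemma 3.** *Let $D(K)=1/r+\sqrt{K/r}+K/q$. Then $cD(K)\le d\le\bar d\le CD(K)$. The random times defining $d$ and $\bar d$ have second moments at most $CD(K)^2$. Both $d$ and $\bar d$ are nonincreasing in $s$.*

The three lemmas are proved in the appendix. We also note that, for every $\delta>0$ and $N\ge2$,
$$\log Q\le\delta d+C_\delta\log N.\tag{6}$$
This is clear if $\log\gamma\le N^2$, and otherwise $d\ge K/N\ge\sqrt{\log\gamma}/I$.

### B. False alarm analysis

**Lemma 4.** *Both algorithms belong to $\Delta(\gamma)$.*

*Proof.* Whether a sample is counted is decided before it is seen, so $\mathrm E_\infty[e^{G_t}\mid\mathcal F_{t-1}]=1$. Let $V_0=0$ and $V_t=(1+V_{t-1})e^{G_t}$. Then $V_t-t$ is a $\mathrm P_\infty$-martingale, and $V_\tau\ge e^{W_\tau}\ge\gamma$. If $\mathrm E_\infty\tau<\infty$, optional stopping and Fatou's lemma give $\mathrm E_\infty\tau\ge\gamma$. ∎

### C. Delay analysis

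**Theorem 1.** *For every $\delta>0$, all sufficiently large $N$, and all $m,s,\gamma\ge1$, Algorithm 1 satisfies*
$$\mathrm{WADD}\le(1+\delta)\bar d+C_\delta\log N.$$

**Theorem 2.** *For every $\delta>0$, all sufficiently large $s$, and all $N,m,\gamma\ge1$, Algorithm 2 satisfies*
$$\mathrm{CADD}\le(1+\delta)d+C_\delta\log N.$$

Both proofs compare the algorithm with the idealized search through Lemma 2(b). The effort wasted on unaffected streams is random, but $T$ is concave, so only its mean matters. The details are in the appendix.

### D. The lower bound

**Theorem 3.** *Suppose that $s\to\infty$, $\gamma\ge N$ and $d/\log N\to\infty$. Then*
$$\inf_{\Delta(\gamma)}\mathrm{CADD}\ge(1-o(1))\,d.$$

We use two lemmas, proved in the appendix. The first says that an alarm requires many affected samples.

**Lemma 5.** *Fix $\eta\in(0,1)$. Let $t$ be an integer with $\gamma/t\to\infty$, and put $K'=(1-\eta)\log(\gamma/t)/I$. Every policy in $\Delta(\gamma)$ has a $\nu$ with $\mathrm P_\infty(\tau<\nu+t\mid\tau\ge\nu)\le t/\gamma$. For this $\nu$, given $\tau\ge\nu$, the $\mathrm P_{\nu,S}$-probability of stopping before $\nu+t$ with at most $K'$ post-change samples from $S$ tends to zero, uniformly in $S$.*

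The second says that no sampling rule finds affected streams faster than the idealized search. Given an integer $J$, call the first $J$ samples of a stream after the change *shallow* and the rest *deep*. List the shallow samples of all streams in the order taken, with a fixed order within slots. Let $n(u)$ be the number of affected streams that have all their $J$ shallow samples among the first $u$ in this list.

**Lemma 6.** *Let $s\to\infty$ and $s/N\to0$, and fix $\eta\in(0,1/10)$. There are $\delta\in(0,\eta]$ and $J$ with the following property. Let the streams be affected independently with probability $\varepsilon=(1+\delta)s/N$. For any sampling rule, one can construct i.i.d. variables $\xi_1,\dots,\xi_s$ with law $F$ such that, with probability tending to one, $|S|\ge s$ and*
$$n(u)\le(1+5\eta)\,\#\{j:\xi_j\le(1+\eta)u/N\}\qquad\text{for all }u.\tag{7}$$

*Proof of Theorem 3.* Fix $\eta\in(0,1/10)$ and $\kappa>1$, and put $t=\lceil\kappa d\rceil$. Lemma 3 gives $d\le C(N/s+K)$, so $\gamma/t\to\infty$. Take $\nu$ and $K'$ from Lemma 5. Then $K'\to\infty$ and $K'\ge(1-\eta)K-C\log Q$. By Lemma 2(a) and (6),
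$$d':=\mathrm E\,T(K';N\xi)\ge(1-\eta-o(1))d.$$
Condition on $\tau\ge\nu$ and write $\Theta=\tau-\nu+1$. The pre-change history now acts only as randomization. Let sampling continue arbitrarily after $\tau$. By passing to subsequences, it suffices to treat two cases.

*Case 1: $s/N$ is bounded away from zero.* Then $r/q$ is bounded away from zero, so Lemma 3 forces $K/q\to\infty$. Theorem 4 below gives $d\sim K/q$. If $|S|=s$, at most $q$ samples per slot come from $S$. By Lemma 5, with probability tending to one,
$$\Theta\ge\min\{t,K'/q\}\ge(1-\eta-o(1))d.$$

*Case 2: $s/N\to0$.* Draw $S$ as in Lemma 6. The expected number of affected streams sampled in $t$ slots is at most $\varepsilon\min\{mt,N\}\le C\kappa\min\{rD(K'),s\}$. Considering in turn which term of $D(K')$ is largest, we get
$$\min\{rD(K'),s\}\le C\left(1+\frac{K'}{D(K')}+\frac{sK'}{N}\right)=o(K').$$
Hence, with probability tending to one, at most $\eta K'$ shallow samples come from $S$ in these slots.

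Let $A(x)$ be the number of deep samples from $S$ in the first $x$ slots, interpolated linearly. The nondecreasing function $mx-A(x)$ bounds the number of shallow samples taken. A stream can supply a deep sample only after its shallow samples are complete. So on the event (7),
$$A'\le(1+5\eta)\,n_y(mx-A),\qquad y_k=N\xi_{(k)}/(1+\eta).$$
Lemma 2(b) gives $A\le(1+5\eta)A_y$. By Lemma 5, with probability tending to one, either $\Theta>t$ or $A(\Theta)\ge(1-\eta)K'$. In both cases, by Lemma 2(a),
$$\Theta\ge\frac{1-\eta}{1+5\eta}\,\min\{t,T(K';N\xi)\}.$$
Now $\min\{t,T\}\ge T-T^2/t$, and $\mathrm ET^2\le Cd^2$ by Lemma 3. Therefore
$$\mathrm{CADD}\ge\mathrm E[\Theta;\,|S|\ge s]\ge\frac{1-\eta}{1+5\eta}\left(d'-\frac{Cd}{\kappa}\right)-o(d).$$
Let $\kappa\to\infty$ and $\eta\to0$. ∎

## IV. Approximations for the Delay

Formula (5) involves only $s$ independent draws from $F$. Away from the transitions it has a closed form.

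**Theorem 4.** *Let $s\to\infty$. The relations (1) hold for both $d$ and $\bar d$. Moreover, $\bar d\sim d$ if $m/s\to0$, or if $mK/(sN)$ tends to $0$ or to $\infty$.*

The proof, given in the appendix, uses only Lemmas 1–3.

Spitzer's identities [21, Ch. VIII] express the constant as
$$\ell=\exp\Big\{-\sum_{n\ge1}\frac1n\big[\mathrm P_0(L_n\ge0)+\mathrm P_1(L_n<0)\big]\Big\}.$$
For a change from $\mathcal N(0,1)$ to $\mathcal N(\theta,1)$ this equals $\exp\{-2\sum_nn^{-1}\Phi(-|\theta|\sqrt n/2)\}$, which is about $0.28$ at $\theta=1$.

## V. Asymptotic Optimality and Performance

### A. Asymptotic optimality

The following is our main result.

**Theorem 5.** *Let $N,m,s,\gamma$ vary in any way such that $s\to\infty$, $\gamma\ge N$ and $d/\log N\to\infty$. Then*
$$\inf_{\Delta(\gamma)}\mathrm{CADD}=(1+o(1))\,d,$$
*and Algorithm 2 attains this value. If, in addition, $m/s\to0$ or $mK/(sN)$ tends to $0$ or $\infty$, then*
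$$\inf_{\Delta(\gamma)}\mathrm{WADD}=(1+o(1))\,d,$$
*and Algorithm 1 attains this value. Without the additional condition, Algorithm 1 is optimal for WADD within a constant factor.*

*Proof.* Lemma 4 gives feasibility, and Theorem 3 gives the lower bound for both criteria. Theorem 2 gives the upper bound for CADD. Theorems 1 and 4 and Lemma 3 give the upper bounds for WADD. ∎

If instead $d=O(\log N)$, Theorem 1 and Lemma 3 show that both optimal delays are $O(\log N)$.

### B. The trade-off under power-law scaling

Suppose that
$$m=N^{\alpha+o(1)},\qquad s=N^{1-\beta+o(1)},\qquad \log\gamma=N^{\zeta+o(1)},$$
with $0\le\alpha\le1$, $0<\beta<1$ and $\zeta>0$. If $\zeta>\alpha-\beta$, then $d\ge c\sqrt{K/r}$ grows polynomially, and Theorem 5 applies. Its additional condition holds unless $\alpha+\zeta=2-\beta$. The next theorem covers $\zeta<\alpha-\beta$.

**Theorem 6.** *Assume that $\psi(\lambda)=\log\mathrm E_0e^{\lambda Z}$ is finite for some $\lambda>2$. If $\zeta<\alpha-2\beta$, both optimal delays tend to $1$. If $\alpha-2\beta<\zeta<\alpha-\beta$, both are asymptotic to $c^*\log N$, where*
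$$c^*=\sup_{1<\lambda\le2}\frac{\lambda\beta+\zeta-\alpha}{\psi(\lambda)}.$$
*These values are attained by a policy that uses $s$ and whose sampling does not depend on the data.*

The proof is in the appendix. For Gaussian streams with $\alpha=1$, $c^*$ is Chan's constant [15]. Theorems 5 and 6 together determine both optimal delays for every $(\alpha,\beta,\zeta)$ outside three planes.

### C. Comparison with fractional sampling

Consider any policy whose sampling schedule does not depend on the data, and suppose that $K/\log N\to\infty$. If $S$ is uniform among sets of size $s$, the expected number of affected samples in $x$ slots is at most $rx$. Apply Lemma 5 with $t=\lceil K/r\rceil$, so that $K'\sim(1-\eta)K$. Markov's inequality bounds the probability of a delay at most $x$ by $rx/K'+o(1)$, uniformly in $x\le t$. Integrating and letting $\eta\to0$ gives
$$\mathrm{CADD}\ge(1-o(1))\frac{K}{2r}.$$
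When Theorem 5 applies in the middle regime of (1), observation control therefore reduces a delay of order at least $K/r$ to one of order $\sqrt{K/r}$.

## VI. Conclusions

We found the first-order minimax delay for a large network under a sampling budget, and an algorithm that attains it without knowing how many streams are affected. The budget enters the leading term, and over a wide range the delay grows as the square root of $\log\gamma$.

Some cases remain open. We have not found the sharp constant for bounded $s$, on the planes $\zeta=\alpha-\beta$ and $\zeta=\alpha-2\beta$, or for Lorden's criterion when $m\gtrsim s$ and $K\asymp sN/m$. The thresholds were chosen to simplify the proofs, and we make no claim about performance at moderate $N$. Unknown post-change densities and dependent streams are natural next problems.

## Appendix to Section III-A

*Proof of Lemma 1.* The index is the randomized probability integral transform for the measure with distribution function $g$. Hence
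$$\mathrm E_0\sigma(v)=\sum_n\mathrm P_0(\iota_n\le v)=v.$$
In particular $\iota_n$ has no atoms under $\mathrm P_0$, and so none under $\mathrm P_1$. Independent streams therefore never tie, and ordering by index agrees with ordering by $(-M,U)$.

Fix $a>0$ and let $V(w)=\inf_\sigma\mathrm E_0[a\sigma+we^{L_\sigma}]$, over stopping times of finite mean. For these, $\mathrm E_0e^{L_\sigma}=\mathrm P_1(\sigma<\infty)$. Bellman's equation reads $V(w)=\min\{w,V_1(w)\}$, where $V_1(w)=a+\mathrm E_0V(we^Z)$ is the infimum over $\sigma\ge1$.

The function $V_1(w)-w$ is concave, positive near $0$, and at most $a\mu-pw$. It therefore changes sign at a single point $w^*$. Suppose a rule $\sigma$ of finite mean stops only when $we^{L_n}\le w^*$ and continues only when $we^{L_n}\ge w^*$. Then $a(n\wedge\sigma)+V(we^{L_{n\wedge\sigma}})$ is a nonnegative martingale, and Fatou's lemma shows that $\sigma$ is optimal. Taking $w=w^*$ and $\sigma=\sigma_0$ gives $w^*=a\mu+(1-p)w^*$, that is, $w^*=a/\ell$.

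Now take $a=\ell e^{-x}$ and $w=1$. Both $\sigma_x$ and $\inf\{n\ge0:L_n\le-x\}$ minimize $a\mathrm E_0\sigma+\mathrm P_1(\sigma<\infty)$. For $v\in[g(x-),g(x)]$, the rule $\sigma(v)$ is a mixture of these two, decided by $U$, and has mean $v$. It therefore attains (3).

The case $x=0$ gives $F(v)=\ell v$ on $[0,\mu]$. Concavity follows by randomization. Running a Poisson number of copies of $\sigma_0$, with mean number $v/\mu$, gives $F(v)\ge1-e^{-\ell v}$. Finally, $F(v)<1$ because $\sigma(v)$ is finite $\mathrm P_0$-a.s. and the densities are equivalent. A concave function that stays below its limit $1$ is strictly increasing. ∎

*Proof of Lemma 2.* We have
$$t_1+\dots+t_k=\sum_{j\le k}\frac{k-j+1}{m-j+1}(y_j-y_{j-1}).$$
The weights are nonincreasing in $j$. Summation by parts shows that $T$ is a minimum of linear forms with nonnegative coefficients. Part (a) follows from this and (4).

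Since $mt_k-A_y(t_k)=y_k$, we have $A_y'=n_y(mt-A_y)$ a.e. Under the first hypothesis of (b), $A'\ge A_y'$ wherever $A<A_y$. Under the second, $A'\le\lambda A_y'$ wherever $A>\lambda A_y$. Thus $(A_y-A)^+$, respectively $(A-\lambda A_y)^+$, is nonincreasing and starts at zero. ∎

*Proof of Lemma 3.* Since $t_k\ge y_k/m$ and $F(v)\le\ell v$, for $y=N\xi$ we have
$$A_y(t)\le\sum_{j=1}^s(t-N\xi_j/m)^+,\qquad \mathrm E\sum_{j=1}^s(t-N\xi_j/m)^+\le\ell rt^2/2.\tag{8}$$
Hence $\mathrm P(T\le t)\le\ell rt^2/(2K)$. Also $\mathrm P(T\le t)\le\mathrm P(t_1\le t)\le\ell rt$, and $T\ge K/q$. These three bounds give $d\ge cD(K)$.

Under the quantile coupling, the exponential variables dominate the $\xi_j$. So it suffices to prove the upper bounds in the exponential case. There, with i.i.d. standard exponentials $e_j$,
$$t_k=\frac N\ell\sum_{j\le k}\frac{e_j}{(m-j+1)(s-j+1)}.\tag{9}$$
For $k\le\lceil q/2\rceil$ this gives $\|T\|_2\le K/k+\|t_k\|_2\le K/k+8k/(\ell r)$. Take $k=\min\{\lceil\sqrt{rK}\rceil,\lceil q/2\rceil\}$.

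Finally, adding a stream can only lower the order statistics and enlarge the range of $k$ in (4). ∎

## Appendix to Section III-C

By Lemma 3 we may fix $S$ and write $s$ for $|S|$. We number slots from the change and let sampling continue after an alarm. Samples selected from affected streams on the basis of the past are i.i.d. with density $f_1$ when listed in order.

Choose $\theta\in(0,1)$ with $\mathrm E_1e^{-\theta Z}\le e^{-\theta I/(1+\delta)}$, which is possible for small $\theta$. Summing Chernoff bounds shows that, for $K_1=(1+\delta)K+C_\delta\log Q$,
$$\mathrm P_1(L_n<\log\gamma\text{ for some }n\ge K_1)\le Q^{-10}.\tag{10}$$
By (6), it suffices to prove both theorems with $\log Q$ in place of $\log N$.

*Proof of Theorem 1.* Start from an arbitrary state. Let $\mathcal E$ be the event that the following hold during the first $R$ slots.

- No test on an unaffected stream runs for more than $b$ of these slots, and none that begins in them reaches $B$.
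- Every affected stream reaches $Y=2B$ by its $b$th sample, if it receives that many. We then call it *locked*. Its statistic stays at least $B$ afterwards.
- The event in (10) does not occur for the counted samples from affected streams after slot $2b$.

Until it reaches $2B$, the statistic of a stream dominates the sum of its post-change increments, because restarts only raise it. So (2), (10) and a union bound give $\mathrm P(\mathcal E^c)\le CNRe^{-B}+Q^{-10}=O(Q^{-6})$.

*Representation of the search.* Give each ticket drawn after the change its own infinite sequence of observations, to be used if the ticket is spent. Its *length* is $\sigma_0$ for that sequence, and the test lasts no longer than this. Call the ticket *good* if its length is infinite. Assign to successive tickets the points of an independent Poisson process of rate $N/\mu$, called their *levels*.

The streams then receive tickets at independent Poisson levels of rate $1/\mu$. The levels $\xi_j$ of the first good tickets on the affected streams are i.i.d. exponential with rate $\ell$. Let $H(v)$ be the total length of the tickets on unaffected streams up to level $v$. The process $H$ is independent of $\xi$, and $\mathrm EH(v)\le Nv$.

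Let $H_S$ be the total length of the tickets on affected streams that precede both level $\xi_{(q)}$ and the first good ticket of their own stream. Since $\mathrm E_1[\sigma_0;\sigma_0<\infty]=\mathrm E_0[\sigma_0e^{L_{\sigma_0}}]\le\mu$, Wald's identity gives $\mathrm EH_S\le q\mu/p\le m/\ell$.

*Comparison with the idealized search.* Work on $\mathcal E$. A stream that receives a good ticket in slot $t$ is sampled without interruption until it locks. Indeed, it is sampled while the ticket waits, and the ticket is discarded only after $b$ samples. If the ticket is spent, its test cannot end before reaching $2B$. So the stream is locked by the end of slot $t+b-1$.

Call a sample *useful* if it is taken after slot $2b$ from a stream that is already locked. Let $A(t)$ count the useful samples, interpolated linearly. Suppose that $k\le q$ and the ticket at level $\xi_{(k)}$ has not been drawn by slot $t$. Then
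$$mt-A(t)\le H(\xi_{(k)})+H_S+3mb.\tag{11}$$
To see this, count the samples that are not useful.

- The first $2b$ slots contribute $2mb$. By then, every test arising from the initial state or its tickets has ended or locked.
- Later samples from unaffected streams contribute at most $H(\xi_{(k)})$.
- Affected streams that are locked or have received a good ticket are all sampled in slot $t$. So there are at most $m$ of them, and each contributes at most $b$.
- The remaining affected streams contribute at most $H_S$ after slot $2b$.

Put $y_k=H(\xi_{(k)})+H_S+5mb$. If $mt-A(t)\ge y_k$, then (11) fails at slot $\lceil t\rceil-b$. The ticket at level $\xi_{(k)}$ had been drawn by that slot, so $k$ streams are locked before slot $\lceil t\rceil$. Thus $A'\ge n_y(mt-A)$, and Lemma 2(b) gives $A\ge A_y$ on $[0,R]$.

After slot $2b$, all counted samples come from $S$, and useful samples are counted. Hence, on $\mathcal E\cap\{T\le R\}$, the alarm occurs by slot $\lceil T\rceil$, where $T=T(K_1;y)$. Lemma 2(a) and Jensen's inequality, applied conditionally on $\xi$, give
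$$\mathrm ET\le(1+\delta)\bar d+C_\delta\log Q=O(Q).$$

*Removing the exceptional event.* From any state, the probability of no alarm in $R$ slots is at most $\mathrm P(\mathcal E^c)+\mathrm ET/R=O(Q^{-2})$. So the supremum $D^*$ of the expected delay over all states is finite, and
$$D^*\le\mathrm ET+1+R\,\mathrm P(\mathcal E^c)+O(Q^{-2})D^*.$$
This proves the theorem. ∎

The same argument, applied to the first useful sample and using $\mathrm Ey_1/m\le1/(\ell r)+Cb$, shows that from any state
$$\mathrm E[\text{time until some }Y\text{ reaches }2B]\le\frac1{\ell r}+C\log Q.\tag{12}$$

*Proof of Theorem 2.* We analyze one sweep, add the scanning time, and then bound the effect of false triggers.

*One sweep.* Consider a sweep that is triggered after the change by an affected stream. By (2) and (10), outside an event of probability $O(Q^{-9})$ the following hold:

- no unaffected stream ever has $L\ge B$;
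- each affected stream other than the trigger has $L_n\ge B$ for all $n\ge b$;
- the event in (10) does not occur for the counted samples from $S$.

We say that the sweep *fails* on the exceptional event.

Let $\xi''_j$ be the final indices of the other $s-1$ affected streams. By Lemma 1 they are i.i.d. with law $F$. Let $v_t$ be the largest index selected in slot $t$ of the sweep. It is nondecreasing, and stream $j$ is sampled in every slot with $v_t\ge\xi''_j$. (If $m=1$, only the trigger is sampled and there are no indices.)

Let $H(v)$ now be the sum of $\sigma(v)$ over the unaffected streams. Again $H$ is independent of $\xi''$, and $\mathrm EH(v)\le Nv$.

While $v_t<\xi''_j$, stream $j$ receives at most as many samples as its random walk needs to reach its overall minimum. This number has mean at most $\sum_nn\rho^n$. Streams are first sampled in the order of their labels, and a stream with $\sigma_0=\infty$ has final index equal to its initial index. Let $H_S$ be the sum of these numbers over the affected streams, in label order, up to the $q$th stream with $\sigma_0=\infty$. Pad the list with independent copies if necessary. Wald's identity gives $\mathrm EH_S\le Cm$.

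Call a sample useful if it comes from the trigger, or from an affected stream that has $\xi''_j\le v_t$ and has already been sampled $b$ times. Suppose the sweep does not fail. Then useful samples are counted. If $k<q$ and $v_t<\xi''_{(k)}$, the number of other samples so far is at most $H(\xi''_{(k)})+H_S+mb$.

As in the previous proof, $A'\ge n_y(mt-A)$, now with
$$y_1=0,\qquad y_{k+1}=H(\xi''_{(k)})+H_S+5mb.$$
So the alarm occurs within $\lceil T(K_1;y)\rceil\le\lceil K_1\rceil\le R$ slots.

*Adding the scan.* Let $E_{(1)}\le\dots\le E_{(s)}$ be standard exponential order statistics, and let $\Psi(z)=F^{-1}(1-e^{-z})$. We may take $\xi_{(k)}=\Psi(E_{(k)})$ and, by memorylessness, $\xi''_{(k)}=\Psi(E_{(k+1)}-E_{(1)})$. Put
$$\xi'_k=E_{(1)}/\ell+\Psi(E_{(k)}-E_{(1)}).$$
Note that $\mathrm E[N\xi_1'/m]=1/(\ell r)$. By Lemma 2(a) and Jensen's inequality, the bound (12) plus $\mathrm E\lceil T(K_1;y)\rceil$ is at most
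$$D_1:=(1+\delta)\,\mathrm E\,T(K;N\xi')+C_\delta\log Q.$$

Lemma 1 gives $\Psi(z)\le z/\ell$, so $\xi'_k\le E_{(k)}/\ell$. Choose $z_0>0$ such that $z/\ell\le(1+\delta)\Psi(z)$ on $[0,z_0]$. If $E_{(k)}\le z_0$, then $\xi'_k\le(1+\delta)\xi_{(k)}$. If $E_{(k)}>z_0$, the same inequality holds provided that $E_{(1)}\le\delta\ell\Psi(z_0)$.

This last event has probability tending to one as $s\to\infty$. On its complement, use $\xi'_k\le E_{(k)}/\ell$, Lemma 3 and the Cauchy–Schwarz inequality. We obtain
$$D_1\le\big((1+\delta)^2+o(1)\big)d+C_\delta\log Q.$$

*False triggers.* By (12) and (2), the probability that the first trigger comes from a test begun after the change on an unaffected stream is $O(mQe^{-2B})$. Hence the expected delay $D_0$ from the erased state is finite and satisfies $D_0\le D_1+O(Q^{-9})(R+D_0)$. In particular, $D_0=O(Q)$.

Return now to absolute time. Let $\mathcal B_\nu$ be the event that a sweep is in progress in slot $\nu$, or that a test begun before $\nu$ on an unaffected stream later triggers one. Put $z_u=\mathrm P_\infty(\tau\ge u)$.

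The event $\mathcal B_\nu\cap\{\tau\ge\nu\}$ requires a test, begun in some slot $u<\nu$ with $\tau\ge u$, to reach $2B$ on $f_0$-data in slot $\nu-R$ or later. At most $m$ tests begin in each slot. Taking the geometric mean of two bounds from (2), we get
$$\mathrm P_{\nu,S}(\mathcal B_\nu,\ \tau\ge\nu)\le me^{-B}\sum_{u<\nu}z_u\,\rho^{(\nu-R-u)^+/2}.$$
The same bound holds under $\mathrm P_\infty$.

Assume inductively that $z_{u+1}\ge(1-1/R)z_u$ for all $u<\nu$. The right side is then at most $CmRe^{-B}z_\nu=O(Q^{-6})z_\nu$, which is below $z_\nu/R$ for large $Q$. An alarm in slot $\nu$ requires a sweep in progress, so $z_{\nu+1}\ge(1-1/R)z_\nu$. This closes the induction and shows that
$$\mathrm P_{\nu,S}(\mathcal B_\nu\mid\tau\ge\nu)=O(Q^{-6})\quad\text{for all }\nu.$$

A sweep in progress, a false trigger or a failed sweep adds at most $R+D_0$ to the expected delay. Hence $\mathrm{CADD}\le D_1+O(Q^{-3})$. Since $\delta$ is arbitrary, the theorem follows. ∎

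## Appendix to Section III-D

*Proof of Lemma 5.* If no such $\nu$ existed, we would have $\mathrm P_\infty(\tau>jt)<(1-t/\gamma)^j$ for all $j\ge1$. Summing would give $\mathrm E_\infty\tau<\gamma$.

For the chosen $\nu$, the log-likelihood ratio at $\tau$ is the sum of $Z$ over the post-change samples from $S$. Split the event according to whether this sum exceeds $(1+\eta)IK'$, and change measure on the part where it does not. The probability in question is at most
$$\mathrm P_1\Big(\max_{n\le K'}L_n>(1+\eta)IK'\Big)+e^{(1+\eta)IK'}\,\frac t\gamma.$$
The first term tends to zero by the strong law of large numbers. The second equals $(t/\gamma)^{\eta^2}$. ∎

*Proof of Lemma 6.* Choose $v_1$ with $F(v_1)=1-\eta$. By Lemma 1 we can choose a small $\delta\le\eta$ such that
$$(1+6\delta)F(v)\le(1-\delta)F((1+\eta)v)\qquad\text{for }0\le v\le v_1.\tag{13}$$
Only finitely many slots matter in the application, and we may assume that the rule eventually takes all $NJ$ shallow samples.

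*Step 1: choice of $J$.* Let $\sigma$ be a stopping time with $1\le\sigma\le J$, and put $v=\mathrm E_0\sigma\ge1$. On $\{\sigma=J\}$, extend it to the first $n\ge J$ with $L_n<0$. Put $a_J=\rho^J/(1-\rho)$. By (2), the extension adds at most $a_J$ to the $\mathrm P_0$-mean, and it terminates with $\mathrm P_1$-probability at most $a_J$. Hence $\mathrm P_1(\sigma=J)\le F(v+a_J)+a_J$. Since $F$ is $\ell$-Lipschitz and $F(v)\ge\ell$, we can fix $J$ so that
$$\mathrm P_1(\sigma=J)\le(1+\delta)F(\mathrm E_0\sigma)\tag{14}$$
for all such $\sigma$. The bound is trivial for $\sigma=0$.

*Step 2: a Poisson representation.* Generate each stream as follows. Draw its $J$ shallow samples from the mixture $(1-\varepsilon)\mathrm P_0+\varepsilon\mathrm P_1$, and let
$$\pi=\frac{\varepsilon e^{L_J}}{1-\varepsilon+\varepsilon e^{L_J}}.$$
Draw an independent standard exponential $e$, and declare the stream affected if $e\le-\log(1-\pi)$. Then draw its deep samples accordingly. This produces the required joint law. We reveal $e$ and all the deep samples together with the $J$th shallow sample.

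Put $\Lambda=\min\{e,-\log(1-\pi)\}$. Given the shallow samples, $\Lambda$ has mean $\pi$. Its second moment is at most $\min\{2,\log^2(1-\pi)\}\le8\pi^2$. By bounded convergence,
$$\omega:=\mathrm E\Lambda^2\le8\,\mathrm E\pi^2=8\varepsilon\,\mathrm E_1\pi=o(\varepsilon).$$

Lay the lengths $\Lambda$ end to end, in the order in which the streams complete their shallow samples. Put a point at the right end of each interval whose stream is affected. The next stream to complete, and its value of $\pi$, are determined before its variable $e$ is revealed. By memorylessness, these points form the initial part of a unit-rate Poisson process $\Pi$, which we extend independently. If $\Lambda(u)$ is the total length laid down after $u$ shallow samples, then
$$n(u)=\Pi(\Lambda(u)).\tag{15}$$

*Step 3: a bound on $\Lambda(u)$.* Take a line $a+a'v\ge F(v)$ with $a,a'\ge0$, and set $a''=(1+\delta)a'/(1-\varepsilon)$. For one stream under the mixture, define
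$$V_J=\Lambda,\qquad V_n=\max\{0,\ \mathrm E[V_{n+1}\mid\text{first }n\text{ samples}]-a''\varepsilon\}.$$
This is the value process for a reward $\Lambda$ on completion and a cost $a''\varepsilon$ per sample. The mixture mean of a stopping time $\sigma$ is at least $(1-\varepsilon)\mathrm E_0\sigma$. So by (14),
$$V_0=\sup_{\sigma\le J}\{\varepsilon\mathrm P_1(\sigma=J)-a''\varepsilon\,\mathrm E\sigma\}\le(1+\delta)\varepsilon a.$$

Sum these processes over the streams, each at its current number of shallow samples. The sum dominates $\Lambda(u)$. Each shallow sample increases it by at most $a''\varepsilon$ plus a martingale difference. Hence
$$\Lambda(u)\le(1+\delta)\varepsilon Na+a''\varepsilon u+\chi(u),\tag{16}$$
where $\chi$ is a martingale.

Since $0\le V_n\le\mathrm E[\Lambda\mid\text{first }n\text{ samples}]$ for $n<J$, the $J$ differences of one stream have total second moment at most $J\omega$. They are independent of the history preceding that stream's first sample. At most $u$ streams are touched by $u$ samples, so $\mathrm E\chi(u)^2\le uJ\omega$.

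Let $u_0=\lceil\sqrt{\omega/\varepsilon^3}\rceil$ and $\delta'=\delta\ell/J$. Then $\varepsilon u_0\to0$. Doob's inequality on dyadic blocks gives
$$\mathrm P\big(\chi(u)>\delta'\varepsilon u\text{ for some }u\ge u_0\big)\le\frac{4J\omega}{\delta'^2\varepsilon^2u_0}\to0.$$
Since $u\le NJ$ and $F(v)\ge\ell\min\{v,1\}$, we have $\delta'\varepsilon u\le\delta\varepsilon NF(u/N)$.

There are finitely many lines above $F$ whose minimum is at most $(1+\delta)F$: take $\ell v$, the constant $1$, and supporting lines on a fine grid. Apply (16) to each of them. With probability tending to one,
$$\Lambda(u)\le\left(\frac{(1+\delta)^2}{1-\varepsilon}+\delta\right)\varepsilon NF(u/N)\le(1+6\delta)\,sF(u/N),\qquad u_0\le u\le NJ.\tag{17}$$

*Step 4: the coupling.* Let $\Gamma_1<\Gamma_2<\cdots$ be the points of $\Pi$. Define $\xi_{(k)}$ by $F(\xi_{(k)})=\Gamma_k/\Gamma_{s+1}$ for $k\le s$. These are the order statistics of an i.i.d. sample from $F$, and
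$$\#\{j:\xi_j\le v\}=\Pi(\Gamma_{s+1}F(v)).$$
With probability tending to one, we have $\Gamma_{s+1}\ge(1-\delta)s$, $\ s\le|S|\le(1+2\delta)s$, and $\#\{j:\xi_j\le v_1\}\ge(1-2\eta)s$. We check (7) in three ranges.

- For $u<u_0$, (17) gives $\Lambda(u)\le\Lambda(u_0)=o(1)$, so $n(u)=0$ with probability tending to one.
- For $u_0\le u\le Nv_1$, combine (15), (17) and (13).
- For $u>Nv_1$, use $n(u)\le|S|\le(1+5\eta)(1-2\eta)s$. ∎

## Appendix to Section IV

*Proof of Theorem 4.* Since $d\le\bar d$, we bound $d$ from below and $\bar d$ from above.

Suppose $rK\to0$. Then $t_1\le T\le t_1+K$ and $K=o(1/r)$. By Lemma 1, for either law the mean of $\xi_{(1)}$ lies between $1/(\ell(s+1))$ and $1/(\ell s)$. This gives the first relation in (1).

Suppose $rK\to\infty$ and $rK/q^2\to0$. Take $k=\lceil\sqrt{2\ell rK}\rceil=o(q)$. By (4) and (9),
$$\bar d\le\frac Kk+(1+o(1))\frac{k+1}{2\ell r}\sim\sqrt{\frac{2K}{\ell r}}.$$
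At $t=(1-\delta)\sqrt{2K/(\ell r)}$, the sum in (8) has mean at most $(1-\delta)^2K$ and variance at most $tK=o(K^2)$. Chebyshev's inequality gives $\mathrm P(T\le t)\to0$, which proves the second relation.

Suppose $rK/q^2\to\infty$. Take $k=\lceil(1-\delta)q\rceil$. By (9), $\mathrm Et_k\le q/(\delta^2\ell r)=o(K/q)$. Since $K/q\le T\le K/k+t_k$, the third relation follows.

For the last assertion, note that $mK/(sN)=rK/s^2$. If this tends to infinity, the third relation applies. Otherwise, let $k$ be the number of $t_j$ below $T=T(K;N\xi)$. This $k$ attains the minimum in (4), and $\xi_{(k)}\le mT/N$.

If $m/s\to0$, then $\xi_{(k)}\le\xi_{(m)}\to0$ in probability. If $m/s$ is bounded away from zero and $rK/s^2\to0$, then
$$\frac{mD(K)}N=\frac1s+\frac{\sqrt{rK}}s+\frac{rK}{sq}\to0,$$
so again $\xi_{(k)}\to0$ in probability. By a subsequence argument these two cases suffice.

Under the quantile coupling, the exponential variable corresponding to a small $\xi$ is $-\ell^{-1}\log(1-\ell\xi)\sim\xi$. The $k$th term in (4) is monotone and homogeneous, so the ratio of the two random times tends to one in probability. The second-moment bound in Lemma 3 gives $\bar d\sim d$. ∎

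## Appendix to Section V-B

*Proof of Theorem 6.* For the lower bound, only the case $\zeta>\alpha-2\beta$ needs proof. Let $t=\lfloor a\log N\rfloor$ with $0<a<c^*$, and choose $\lambda\in(1,2]$ with $a\psi(\lambda)<\lambda\beta+\zeta-\alpha$. Take $\nu$ from Lemma 5. Let the streams be affected independently with probability $\varepsilon=2s/N$, so that $\mathrm P(|S|\ge s)\to1$.

Given $\tau\ge\nu$, the next $t$ slots can be simulated from $mt$ independent streams of $t$ samples each, assigned in order of first use. For $x\ge-1$ we have $(1+x)\log(1+x)-x\le C_\lambda|x|^\lambda$. So the Kullback–Leibler divergence of these data from their no-change law is at most
$$C_\lambda\,mt\,\varepsilon^\lambda\,\mathrm E_0|e^{L_t}-1|^\lambda\le2C_\lambda\,mt\,\varepsilon^\lambda e^{t\psi(\lambda)}=o(\log\gamma).$$
By data processing, this divergence is at least $\mathrm P(\tau<\nu+t\mid\tau\ge\nu)\log(\gamma/t)-\log2$. That probability therefore tends to zero, and $\mathrm{CADD}\ge(1-o(1))t$.

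For the upper bound, put $\varepsilon=s/N$ and fix an integer $k$, chosen below. In every slot, draw $n=\lfloor m/k\rfloor$ streams uniformly without replacement and observe this group for $k$ slots. This respects the budget. Raise an alarm if, at the end of its $k$ slots, a group has
$$\prod_i\big(1-\varepsilon+\varepsilon e^{L_{i,k}}\big)\ge2\gamma.$$
Under $\mathrm P_\infty$ each group does so with probability at most $1/(2\gamma)$. Hence $\mathrm P_\infty(\tau\le t)\le t/(2\gamma)$ and $\mathrm E_\infty\tau\ge\gamma$.

Let $x=\varepsilon(e^{L_k}-1)$. Since $(1+x)^{-1/2}$ decreases in $L_k$, its mean is no larger under $\mathrm P_1$ than under $\mathrm P_0$. So for a uniformly drawn stream and any $|S|\ge s$, its mean is at most $\mathrm E_0(1+x)^{1/2}=:1-h$. Maclaurin's inequality for sampling without replacement and Markov's inequality show that a group drawn after the change fails to raise an alarm with probability at most $\sqrt{2\gamma}\,e^{-nh}$, whatever the past.

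It follows that $\mathrm{WADD}\le(1+o(1))k$ if $nh/\log\gamma\to\infty$. Since $\mathrm E_0x=0$,
$$h=\mathrm E_0\big[1+x/2-\sqrt{1+x}\big]\ge c\,\mathrm E_0[\min\{x,x^2\};\,x>0].$$

If $\zeta<\alpha-2\beta$, take $k=1$. Then $h\ge c\varepsilon^2$, which suffices.

Otherwise take $k=\lceil a\log N\rceil$ with $a>c^*$. Let $\lambda$ minimize $a\psi(\lambda)-\lambda\beta$ over $[1,2]$. The minimum exceeds $\zeta-\alpha$, because $a>c^*$ and $\zeta<\alpha-\beta$. Put $z=\psi'(\lambda)\ge I$. The first-order conditions for the minimum give
$$\min\{az-\beta,\ 2(az-\beta)\}=\lambda(az-\beta).$$
On $\{L_k\ge zk\}$ we have $x\ge N^{az-\beta+o(1)}$. By Cramér's theorem, this event has $\mathrm P_0$-probability $N^{-a(\lambda z-\psi(\lambda))+o(1)}$. Therefore $h\ge N^{a\psi(\lambda)-\lambda\beta+o(1)}$, and $nh/\log\gamma\to\infty$. ∎
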